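\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dimv}{\underline{\dim}}

\begin{document}
\title{Indecomposable integral representations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey classified the rigid representations of a quiver over a commutative ring in terms of real Schur roots. We drop the assumption of rigidity. Every indivisible positive root, real or imaginary, is the rank vector of a representation over the integers which is indecomposable over every field. For any two real roots, the groups of homomorphisms and extensions between such representations are free and commute with base change.
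\end{abstract}

\maketitle

\section{Introduction}
Crawley-Boevey showed in \cite{CB96,CB23} that the theory of rigid representations of a quiver is defined over $\Z$. The indecomposable rigid representations account only for the real Schur roots, whereas Kac's theorem \cite{K80,K83} provides an indecomposable representation for every positive root. Here we ask how much of Kac's theory is defined over $\Z$.

We use the conventions of \cite{CB23}. Thus $Q=(Q_0,Q_1,h,t)$ is a finite quiver, possibly with loops and oriented cycles, and $R$ is a non-zero commutative ring. An \emph{$RQ$-lattice} is an $RQ$-module $X$ whose spaces $X_i$ are finitely generated projective over $R$. It has \emph{rank vector} $\alpha$ if each $X_i$ has constant rank $\alpha_i$. For a homomorphism $R\to S$ we put $X^S=S\otimes_R X$. We call $X$ \emph{universally indecomposable} if $X^K$ is indecomposable for every homomorphism from $R$ to a field $K$. By Kac's theorem the rank vector of such a lattice is a positive root. Our first result is a converse. A root is \emph{indivisible} if its components have no common factor, as is the case for all real roots.

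\begin{theorema}
Let $\alpha$ be a positive root for $Q$.
\begin{itemize}
\item[(i)] If $\alpha$ is indivisible, there is a universally indecomposable $\Z Q$-lattice of rank vector $\alpha$, and hence one over every commutative ring.
\item[(ii)] Suppose that $\alpha$ is indivisible and that $R$ is a Dedekind domain with quotient field $F$. If $X$ is any $RQ$-lattice of rank vector $\alpha$ with $X^F$ indecomposable, then there is a universally indecomposable $RQ$-lattice $Y$ with $Y^F\cong X^F$.
\item[(iii)] For arbitrary $\alpha$, there is a universally indecomposable lattice of rank vector $\alpha$ over the ring of integers of some number field.
\end{itemize}
\end{theorema}

For real Schur roots, (i) is in \cite{CB96}. For other roots, the earlier general results that we know treat one field at a time. Schofield \cite{S} showed that the indecomposable for a real root is defined over the prime field, and Fei \cite{F} has recently studied the existence of absolutely indecomposable representations for arbitrary roots. Our proof adapts the method of changing lattices used for group representations by Thompson \cite{T} and Ribet \cite{Rib}.

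Part (ii) is false for divisible roots. Let $Q$ have one vertex and two loops, acting on $\Z^2$ by
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}3&0\\0&0\end{pmatrix}.
\]
The rational representation is absolutely simple. Its only $3$-adic lattices are the multiples of $\Z_3^2$, and their reductions decompose over $\F_9$.

If $\alpha$ is a positive real root and $K$ is algebraically closed, we write $M_\alpha(K)$ for the unique indecomposable $KQ$-module of dimension vector $\alpha$. It has self-extensions unless $\alpha$ is a Schur root. In some cases it can be built with Ringel's universal extension functors \cite{R80}, but Wiedemann \cite{Wi} showed that this is not always possible. Nevertheless the projectivity theorem for rigid lattices, \cite[Theorem A]{CB23}, has an analogue for all real roots.

\begin{theoremb}
If $\alpha$ and $\beta$ are positive real roots, then the dimensions of
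\[
\Hom_{KQ}(M_\alpha(K),M_\beta(K))
\quad\text{and}\quad
\Ext^1_{KQ}(M_\alpha(K),M_\beta(K))
\]
do not depend on $K$. If $X$ and $Y$ are universally indecomposable $\Z Q$-lattices of rank vectors $\alpha$ and $\beta$, then for every commutative ring $R$ the $R$-modules $\Hom_{RQ}(X^R,Y^R)$ and $\Ext^1_{RQ}(X^R,Y^R)$ are free of these ranks.
\end{theoremb}

Imaginary roots must be excluded here. For the Kronecker quiver, the lattices of rank vector $(1,1)$ with maps $(1,0)$ and $(1,p)$ are universally indecomposable, and there is a non-zero homomorphism between them only in characteristic $p$. Theorem B leads to the following analogue of \cite[Theorems B and C]{CB23}.

\begin{theoremc}
Let $X_1,\dots,X_r$ be universally indecomposable $\Z Q$-lattices whose rank vectors are distinct real roots, and let $m_1,\dots,m_r$ be positive integers. Let $R$ be reduced, and let $X$ be an $RQ$-lattice with $X^K\cong\bigoplus_j (X_j^K)^{m_j}$ for every homomorphism from $R$ to an algebraically closed field $K$. Then
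\[
X\cong (X_1\otimes_\Z P_1)\oplus\dots\oplus(X_r\otimes_\Z P_r),
\]
where $P_j$ is a finitely generated projective $R$-module of constant rank $m_j$, unique up to isomorphism.
\end{theoremc}

The hypothesis on $R$ is needed, since a non-split self-extension of $M_\alpha(K)$ gives a non-trivial lattice over $K[\epsilon]/(\epsilon^2)$.

We fall short of a complete answer in two respects. We do not know whether Theorem A(i) holds over $\Z$ for all divisible roots. Nor do we settle Ringel's problem, whether every positive root is the dimension vector of an indecomposable tree module; see \cite{R98,We} for Schur roots.

\section{Discrete valuation rings}
For $RQ$-lattices $X$ and $Y$, let $C(X,Y)$ be the two-term complex
\[
\bigoplus_{i\in Q_0}\Hom_R(X_i,Y_i)\xrightarrow{\ d\ }\bigoplus_{a\in Q_1}\Hom_R(X_{t(a)},Y_{h(a)}),
\qquad (df)_a=Y_af_{t(a)}-f_{h(a)}X_a .
\]
Its cohomology is $\Hom_{RQ}(X,Y)$ in degree $0$ and $\Ext^1_{RQ}(X,Y)$ in degree $1$. The complex commutes with base change, and hence so does $\Ext^1$.

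\begin{lemma}\label{l:split}
If $\Ext^1_{RQ}(X,Y)$ is projective over $R$, then $\Hom_{RQ}(X,Y)$ is finitely generated projective and commutes with base change. The hypothesis holds if $R$ is reduced and $\dim\Ext^1_{KQ}(X^K,Y^K)$ is the same for all homomorphisms from $R$ to an algebraically closed field $K$.
\end{lemma}

\begin{proof}
If the cokernel of $d$ is projective, the complex splits. A finitely generated module over a reduced ring whose fibres have constant dimension is projective \cite[Lemma 2.2]{CB23}.
\end{proof}

A finite dimensional module over a field $k$ is \emph{absolutely indecomposable} if it stays indecomposable under all field extensions. Equivalently, the radical of its endomorphism algebra has codimension one.

\begin{lemma}\label{l:abs}
An indecomposable $kQ$-module $M$ with indivisible dimension vector is absolutely indecomposable.
\end{lemma}

\begin{proof}
Let $D$ be the division algebra $\End(M)/\rad\End(M)$. The radical layers of each $M_i$ as an $\End(M)$-module are vector spaces over $D$. So $\dim_kD$ divides every $\dim_kM_i$, and $D=k$.
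\end{proof}

\begin{lemma}\label{l:improve}
Let $R$ be a discrete valuation ring with quotient field $F$ and residue field $k$. Let $X$ be an $RQ$-lattice such that $X^F$ is absolutely indecomposable and $X^k$ is decomposable. Then there is an $RQ$-lattice $Y\subseteq X$ with $Y^F=X^F$ and
\[
\dim\End_{kQ}(Y^k)<\dim\End_{kQ}(X^k).
\]
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer and write $X^k=M'\oplus M''$ with both summands non-zero. Lift this to decompositions $X_i=X'_i\oplus X''_i$ of $R$-modules. The arrows then act by block matrices
\[
\begin{pmatrix}A&B\\ C&D\end{pmatrix},
\]
where $B$ and $C$ are divisible by $\varpi^n$ for some $n\ge1$.

The reduction of $\varpi^{-n}B$ defines a class in $\Ext^1(M'',M')$. If it is non-zero, put $Y=\varpi^nX'\oplus X''$. This is a sublattice, with off-diagonal blocks $\varpi^{-n}B$ and $\varpi^nC$, so $Y^k$ is a non-split extension of $M''$ by $M'$. Since the identity of $M''$ does not lift to $Y^k$, we have
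\[
\dim\End(Y^k)\le\dim\Hom(M',Y^k)+\dim\Hom(M'',Y^k)<\dim\End(M'\oplus M''),
\]
as required.

If the class is zero, there are maps $f_i:X''_i\to X'_i$, divisible by $\varpi^n$, such that $B\equiv Af-fD$ modulo $\varpi^{n+1}$. Conjugation by $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ replaces $B$ by $B+fD-Af-fCf$, which is divisible by $\varpi^{n+1}$. It leaves $C$ unchanged, and does not change $A$ or $D$ modulo $\varpi$.

Now apply the same argument to $C$, with the two summands interchanged. Either we find $Y$, or we have made both $B$ and $C$ divisible by $\varpi^{n+1}$ by a change of basis congruent to $1$ modulo $\varpi^n$. If this process never stops, the changes of basis converge, and $X$ decomposes over the completion of $R$. This contradicts the absolute indecomposability of $X^F$.
\end{proof}

We write $\Rep(\alpha)$ for the affine space over $\Z$ of representations of dimension vector $\alpha$. The group $\GL(\alpha)$ acts on it.

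\begin{lemma}\label{l:dim}
Let $V$ be an integral scheme of finite type over $\Z$ with all fibres non-empty, and let $V\to\Rep(\alpha)$ be a morphism. The dimension of the image in characteristic $p$ is at most its dimension in characteristic zero. Equality holds if the morphism is proper.
\end{lemma}

\begin{proof}
The closure $Z$ of the image is integral and dominates $\Spec\Z$. By the principal ideal theorem and the dimension formula, its non-empty fibres all have the same dimension. The fibre of $Z$ at $p$ contains the image of the fibre of $V$, and they are equal if the morphism is proper.
\end{proof}

\section{Filtrations}
A \emph{filtration} of a lattice $X$ is a chain of submodules $F_0\subseteq F_1\subseteq\dots\subseteq F_r=X$ such that $F_0$ and all $F_j/F_{j-1}$ are lattices. Its \emph{type} is the sequence of rank vectors of the $F_j$. If $Y$ has a filtration $G$ of the same length, we write $C_{F,G}(X,Y)$ for the subcomplex of $C(X,Y)$ consisting of the families of maps which send $F_j$ into $G_j$ for all $j$. We say that $F$ is \emph{rigid} if $H^1C_{F,F}(X,X)=0$.

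For a type $w$ with last term $\alpha$, fix coordinate flags of that type in the modules $\Z^{\alpha_i}$. Let $U_w\subseteq\Rep(\alpha)$ be the coordinate subspace, and $P_w\subseteq\GL(\alpha)$ the subgroup, which preserve these flags. Put $\chi(w)=\dim P_w-\dim U_w$.

Let $K$ be algebraically closed. At a point of $U_w(K)$, the differential of $C_{F,F}$ is, up to sign, the derivative of the orbit map for $P_w$. So the points at which $F$ is rigid form an open subset of $U_w(K)$ which is either empty or a single orbit. We call them the \emph{rigid points}.

The set $Z_w(K)$ of representations admitting a filtration of type $w$ is the image of the proper morphism $\GL(\alpha)\times^{P_w}U_w\to\Rep(\alpha)$. It is closed and irreducible, and by Lemma~\ref{l:dim} its dimension does not depend on $K$.

\begin{lemma}\label{l:explain}
Let $M$ and $N$ be modules over a field, and let $G$ be a rigid filtration of $N$ with $G_0=0$. Then $M$ has a filtration $E$ such that
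\[
H^0C_{E,G}(M,N)=\Hom(M,N)\quad\text{and}\quad H^1C_{E,G}(M,N)=0.
\]
\end{lemma}

\begin{proof}
Let $u:M\to N^m$ be given by a basis of $\Hom(M,N)$, and put $E_j=u^{-1}(G_j^m)$. Every homomorphism $M\to N$ then respects the filtrations. The module $M/E_0$ is a submodule of $N^m$ with the induced filtration. A filtered linear map defined on a subspace with the induced filtration extends to a filtered map on the whole space. So composition with $u$ is a surjective map of complexes $C_{G,G}(N,N)^m\to C_{E,G}(M,N)$, and it is therefore surjective on $H^1$.
\end{proof}

Our aim is to show that $M_\alpha(K)$ has a rigid filtration. We use the deformed preprojective algebra $\Pi^\lambda$, for $\lambda\in k^{Q_0}$. A $\Pi^\lambda$-module is a pair $(x,z)$, where $x$ is a representation of $Q$ on spaces $V_i$ and the maps $z_a:V_{h(a)}\to V_{t(a)}$ satisfy
\[
\sum_{h(a)=i}x_az_a-\sum_{t(a)=i}z_ax_a=\lambda_i1\qquad(i\in Q_0).
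\]
We need two known facts.
\begin{itemize}
\item[(P1)] Over an algebraically closed field, a $kQ$-module extends to a $\Pi^\lambda$-module if and only if $\lambda\cdot\dimv M'=0$ for each of its direct summands $M'$ \cite[Theorem 3.3]{CB01}.
\item[(P2)] If there is no loop at $i$ and $\lambda_i\ne0$, there is an equivalence from $\Pi^\lambda$-modules to $\Pi^{\lambda'}$-modules acting on dimension vectors as the reflection $s_i$. Here $\lambda'\cdot s_i\beta=\lambda\cdot\beta$ for all $\beta$ \cite[Theorem 5.1]{CBH}.
\end{itemize}
The functor in (P2) replaces $V_i$ by the kernel of a split surjection, and is defined over any field.

\begin{lemma}\label{l:reflect}
Let $\alpha$ be an indivisible positive root. There are $\lambda,\mu\in\Q^{Q_0}$ and an indivisible vector $\gamma$ with the following properties.
\begin{itemize}
\item[(i)] $\lambda\cdot\alpha=\mu\cdot\gamma=0$, and $\lambda\cdot\beta\neq0$ for all dimension vectors $0<\beta<\alpha$.
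\item[(ii)] If $\alpha$ is real, then $\gamma$ is the coordinate vector at a vertex without loops. Otherwise $\gamma$ is in the fundamental region.
\item[(iii)] Over any field of characteristic zero, there is an equivalence between $\Pi^\lambda$-modules and $\Pi^\mu$-modules which matches dimension vector $n\alpha$ with $n\gamma$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose reflections $s_{i_1},\dots,s_{i_m}$ at vertices without loops which take $\alpha$, through positive roots, to a vector $\gamma$ as in (ii). Let $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\varepsilon_{i_j}$, where $\varepsilon_i$ is the coordinate vector at $i$. No $\beta_j$ is proportional to $\alpha$, since otherwise the $j$th reflection would produce a negative root. No $\beta$ with $0<\beta<\alpha$ is proportional to $\alpha$ either. So we can choose $\lambda$ orthogonal to $\alpha$ and to none of these finitely many vectors. Then (P2) applies at each of the $m$ steps.
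\end{proof}

For $kQ$-modules $M$ and $N$, let $H(M,N)$ be the space of families of maps $y_a:M_{h(a)}\to N_{t(a)}$ with
\[
\sum_{h(a)=i}N_ay_a=\sum_{t(a)=i}y_aM_a\qquad(i\in Q_0).
\]
The pairing $\langle y,\xi\rangle=\sum_a\tr(y_a\xi_a)$ identifies $H(M,N)$ with the dual of $\Ext^1(N,M)$. Elements of $H(M,N)$ can be composed with homomorphisms on either side, and $\langle gyf,\xi\rangle=\langle y,f\xi g\rangle$.

We say that $M$ is \emph{nil} if the maps $M_a$, together with the maps $y_a$ for all $y\in H(M,M)$, generate a nilpotent algebra of operators on $\bigoplus_iM_i$. This is a simultaneous form of the nilpotency condition defining Lusztig's nilpotent variety \cite{L}.

\begin{lemma}\label{l:nil}
If $\alpha$ is a positive real root, then $M=M_\alpha(\C)$ is nil.
\end{lemma}

\begin{proof}
Take $\lambda$ as in Lemma~\ref{l:reflect}. There is only one $\Pi^\mu$-module of dimension vector $n\gamma$, so any two $\Pi^\lambda$-modules of dimension vector $n\alpha$ are isomorphic. By (P1), $M$ extends to a $\Pi^\lambda$-module $(x,z)$.

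It suffices to show that every non-empty product $u$ of the generators has trace zero. Indeed, in characteristic zero an algebra of operators consisting of elements of trace zero is nilpotent. We may assume that $u$ follows a closed path $q$ in the double of $Q$.

Suppose first that $q$ contains no reversed arrows. The modules $(sx,s^{-1}z)$, for $s\neq0$, are all isomorphic, and $\tr u$ is homogeneous of positive degree in $x$. So $\tr u=0$.

Otherwise, let $y^1,\dots,y^n\in H(M,M)$ be the elements used at the reversed arrows of $q$, in the order in which they are applied. Let $v_1,\dots,v_n$ be the standard basis of $\C^n$, and put
\[
y=\sum_{j=1}^ny^j\otimes E_{j+1,j}\in H(M\otimes\C^n,M\otimes\C^n),
\]
where the $E_{j+1,j}$ are matrix units with indices taken modulo $n$. For $s\in\C$, the pairs $(x\otimes1,z\otimes1+sy)$ are $\Pi^\lambda$-modules of dimension vector $n\alpha$, so they are all isomorphic. Hence, for $m\ge1$, the trace of $q^m$ on them is a constant polynomial in $s$. Its coefficient of $s^{nm}$ is the trace of $q^m$ on $(x\otimes1,y)$, which therefore vanishes. Thus $q$ acts nilpotently on $(x\otimes1,y)$. It preserves $M\otimes v_1$ and acts there as $u$, so $u$ is nilpotent.
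\end{proof}

\begin{lemma}\label{l:peel}
A nil module $M$ has a rigid filtration $F$, with $F_0=0$, which is preserved by all endomorphisms of $M$.
\end{lemma}

\begin{proof}
We use induction on $\dim M$, and assume $M\ne0$. Let $L$ be the largest submodule of $M$ killed by all elements of $H(M,M)$. It is non-zero because $M$ is nil. Let $\pi:M\to J=M/L$ be the projection, and let $\eta\in\Ext^1(J,L)$ be the class of $M$. We may identify $H(M,M)$ with $H(J,M)$, and by the maximality of $L$,
\begin{equation}\label{e:faithful}
\text{no non-zero submodule of $J$ is killed by all elements of $H(J,M)$.}
\end{equation}

If $g:M\to J$ is a homomorphism and $y\in H(J,M)$, then $yg\in H(M,M)$, so $yg$ kills $L$. Hence $g(L)=0$ by \eqref{e:faithful}. Thus $\Hom(M,J)=\End(J)\pi$. In particular, all endomorphisms of $M$ preserve $L$.

The map $\Ext^1(M,L)\to\Ext^1(M,M)$ is zero, since its dual is the restriction map $H(M,M)\to H(L,M)$. So the connecting map from $\Hom(M,J)$ is onto, that is,
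\begin{equation}\label{e:onto}
\Ext^1(M,L)=\{\eta e\pi : e\in\End(J)\}.
\end{equation}

Next we show that $H(J,J)$ is spanned by the elements $e\pi y$ with $e\in\End(J)$ and $y\in H(J,M)$. Let $\xi\in\Ext^1(J,J)$ be orthogonal to all of them. Then $\xi e\pi=0$ in $\Ext^1(M,J)$ for all $e$. Taking $e=1$, we see that $\xi=g\eta$ for some homomorphism $g:L\to J$. By \eqref{e:onto}, the map $\Ext^1(M,L)\to\Ext^1(M,J)$ induced by $g$ is zero. Dually, $yg=0$ for all $y\in H(J,M)$. So $g=0$ by \eqref{e:faithful}, and $\xi=0$.

It follows that $J$ is nil. Indeed, endomorphisms of $J$ commute with the maps $J_a$, and $H(J,M)$ is closed under composition with them. So any product of maps $J_a$ and $(e\pi y)_a$ is an endomorphism of $J$ composed with a product, of the same length, of maps $J_a$ and $(\pi y')_a$. The latter product is induced by a product of generators on $M$, so it vanishes if it is long enough.

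By induction, $J$ has a filtration $F'$ as in the statement. Put $F_0=0$ and $F_{j+1}=\pi^{-1}(F'_j)$. This filtration is preserved by $\End(M)$, and there is an exact sequence of complexes
\[
0\to C(M,L)\to C_{F,F}(M,M)\to C_{F',F'}(J,J)\to0.
\]
The last complex has $H^0=\End(J)$ and $H^1=0$. The connecting map $\End(J)\to\Ext^1(M,L)$ sends $e$ to $\pm\eta e\pi$, so it is onto by \eqref{e:onto}. Thus $F$ is rigid.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem A]
Let $R$ be a Dedekind domain with quotient field $F$, and let $X$ be an $RQ$-lattice with $X^F$ absolutely indecomposable. Call a maximal ideal \emph{bad} if the fibre of $X$ there is not absolutely indecomposable.

There are only finitely many bad ideals. To see this, let $I$ be the intersection of $\End(X)$ with $\rad\End(X^F)$. The quotient $\End(X)/I$ is a subring of $F$ which is finite over $R$, so it equals $R$. Thus $\End(X)=R\oplus I$ with $I$ nilpotent. If a maximal ideal is outside the support of the torsion submodule of $\Ext^1(X,X)$, then the endomorphism algebra of the fibre is the reduction of $\End(X)$, by Lemma~\ref{l:split}. So that ideal is not bad.

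We also recall that the localization of $X$ at a maximal ideal can be replaced by any other lattice spanning $X^F$, without changing the other localizations.

(ii) By Lemma~\ref{l:abs}, $X^F$ is absolutely indecomposable. At each bad ideal, apply Lemma~\ref{l:improve} repeatedly until the fibre is indecomposable. It is then absolutely indecomposable by Lemma~\ref{l:abs}. Every homomorphism from $R$ to a field factors through $F$ or through a residue field, so the resulting lattice is universally indecomposable.

(i) Take $\lambda$, $\mu$ and $\gamma$ as in Lemma~\ref{l:reflect}. The general complex representation of dimension vector $\gamma$ is indecomposable. This is trivial for a coordinate vector, and is a result of Kac for indivisible vectors in the fundamental region \cite{K80}, \cite[\S3]{KR}. Since rational points are dense, there is such a representation defined over $\Q$.

By (P1) it extends to a $\Pi^\mu$-module over $\C$. The equations for the extension are linear, so it also extends over $\Q$. Lemma~\ref{l:reflect}(iii) now gives a $\Pi^\lambda$-module $(x,z)$ over $\Q$ of dimension vector $\alpha$. By (P1) and Lemma~\ref{l:reflect}(i), the representation $x$ is indecomposable. Multiplying all the matrices $x_a$ by a common denominator does not change the endomorphism algebra, and gives a $\Z Q$-lattice. Now apply (ii).

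(iii) By Kac's theorem there is an indecomposable representation of dimension vector $\alpha$ over $\overline{\Q}$. After clearing denominators, it comes from a lattice $X$ over the ring of integers of a number field. If there are bad ideals, let $m$ be the largest dimension of the endomorphism algebra of a bad fibre. Adjoin roots of unity so that every bad fibre is decomposable over its own residue field. This does not change $m$. Applying Lemma~\ref{l:improve} at each bad ideal, we obtain a lattice which either has no bad ideals or has a smaller value of $m$. The result follows by induction.
\end{proof}

The next result carries the filtrations of Section 3 to all characteristics.

\begin{theorem}\label{t:type}
For each positive real root $\alpha$ there is a type $w$, with first term zero, such that for every algebraically closed field $K$ the space $U_w(K)$ has rigid points, and these are isomorphic to $M_\alpha(K)$.
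\end{theorem}

\begin{proof}
Let $w$ be the type of the filtration of $M_\alpha(\C)$ given by Lemmas~\ref{l:nil} and~\ref{l:peel}. It is rigid and preserved by all endomorphisms, so $\dim\End M_\alpha(\C)=\chi(w)$.

Write $\Z[u]$ for the coordinate ring of $U_w$, and let $X$ be the tautological lattice over it. Under an embedding of $\Q(u)$ in $\C$, the generic point of $U_w$ becomes a rigid point. So $X^{\Q(u)}$ is absolutely indecomposable.

Let $p$ be a prime, and localize $\Z[u]$ at $(p)$. This gives a discrete valuation ring with residue field $k=\F_p(u)$. Suppose that $X^k$ is decomposable. Lemma~\ref{l:improve} gives a lattice $Y$ in $X^{\Q(u)}$ with $\dim\End(Y^k)<\dim\End(X^k)$. Intersecting the filtration of $X^{\Q(u)}$ with $Y$ gives a filtration of type $w$, so $Y^k$ is isomorphic to a point of $U_w(k)$. But $X^k$ is the generic point of $U_w$ in characteristic $p$, where the dimension of the endomorphism algebra is least. This is a contradiction. So $X^k$ is indecomposable, and absolutely so by Lemma~\ref{l:abs}.

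In every characteristic, therefore, the generic point of $U_w$ is absolutely indecomposable. By the uniqueness in Kac's theorem, $Z_w(K)$ is the closure of the orbit of $M_\alpha(K)$. Since $\dim Z_w(K)$ does not depend on $K$, we get
\[
\dim\End M_\alpha(K)=\dim\End M_\alpha(\C)=\chi(w).
\]
At a point of $U_w(K)$ isomorphic to $M_\alpha(K)$, the complex $C_{F,F}$ has Euler characteristic $\chi(w)$, and its $H^0$ is contained in $\End M_\alpha(K)$. So its $H^1$ vanishes, and the point is rigid. Finally, the rigid points form a single orbit.
\end{proof}

\begin{proof}[Proof of Theorem B]
The difference of the two dimensions is given by the Euler form, so for the first assertion it suffices to treat $\Hom$. By extension of scalars, its dimension depends only on the characteristic of $K$.

Let $K$ have characteristic $p$. Put $M=M_\alpha(K)$, $N=M_\beta(K)$ and $m=\dim\Hom(M,N)$. Let $F$ and $G$ be rigid filtrations of $M$ and $N$ of the types given by Theorem~\ref{t:type}. Let $E$ be the second filtration of $M$ given by Lemma~\ref{l:explain}.

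Two chains of subspaces of a vector space have a common adapted basis. So we can choose bases of the $M_i$ adapted to both $E$ and $F$, and bases of the $N_i$ adapted to $G$. Lift the entries of the resulting matrices to the ring $W$ of Witt vectors of $K$, lifting zero to zero. This gives $WQ$-lattices $\tilde M$ and $\tilde N$ to which all three filtrations lift.

The differentials of the complexes
\[
C_{F,F}(\tilde M,\tilde M),\qquad C_{G,G}(\tilde N,\tilde N),\qquad C_{E,G}(\tilde M,\tilde N)
\]
are surjective modulo $p$, and hence surjective. Let $\Omega$ be an algebraic closure of the quotient field of $W$. The first two complexes and Theorem~\ref{t:type} show that $\tilde M^\Omega\cong M_\alpha(\Omega)$ and $\tilde N^\Omega\cong M_\beta(\Omega)$. In the third complex, the kernel of the differential is a free submodule of $\Hom(\tilde M,\tilde N)$ of rank $m$. Thus
\[
\dim\Hom(M_\alpha(\Omega),M_\beta(\Omega))\ge m.
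\]
The opposite inequality holds by semicontinuity, and $\Omega$ has characteristic zero. This proves the first assertion.

By Lemma~\ref{l:split}, the groups $\Ext^1_{\Z Q}(X,Y)$ and $\Hom_{\Z Q}(X,Y)$ are now free and commute with base change, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $Y=\bigoplus_jX_j$, and let $I$ be the intersection of $\End_{\Z Q}(Y)$ with the radical of $\End_{\Q Q}(Y^\Q)$. It is a nilpotent ideal with quotient $\Z^r$. By Theorem B, the algebra $\Lambda=\End_{RQ}(Y^R)$ is $R\otimes_\Z\End_{\Z Q}(Y)$. So $I\Lambda$ is a nilpotent ideal of $\Lambda$ with quotient $R^r$.

Put $V=\bigoplus_j(X_j^R)^{m_j}$. By Theorem B and Lemma~\ref{l:split}, $\Hom_{RQ}(V,X)$ commutes with base change. The fibres of $V$ and $X$ at a prime ideal of $R$ are isomorphic over the algebraic closure of the residue field. By the Noether--Deuring theorem they are isomorphic over the residue field itself. Such an isomorphism lifts to a homomorphism on a neighbourhood of the prime, and this is an isomorphism on a smaller neighbourhood. Thus $X$ is locally isomorphic to $V$ on $\Spec R$.

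It follows that $P=\Hom_{RQ}(Y^R,X)$ is a finitely generated projective right $\Lambda$-module, and that the evaluation map $P\otimes_\Lambda Y^R\to X$ is an isomorphism, since both statements are local. The $R^r$-module $P/PI$ is given by projective $R$-modules $P_j$ of constant ranks $m_j$. Finitely generated projective modules are determined by their reductions modulo a nilpotent ideal, so
\[
P\cong\bigoplus_jP_j\otimes_R\Hom_{RQ}(Y^R,X_j^R).
\]
Tensoring with $Y^R$ over $\Lambda$ gives the decomposition of $X$. In any such decomposition the $P_j$ are the components of $P/PI$, so they are unique.
\end{proof}

We end with a further use of bases adapted to two filtrations. It extends the theorem of \cite{CBsub} that the dimension vectors of subrepresentations of a general representation are independent of the characteristic.

\begin{theorem}
Let $w$ and $w'$ be types with the same last term. The validity of the inclusion $Z_w(K)\subseteq Z_{w'}(K)$ does not depend on the algebraically closed field $K$.
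\end{theorem}

\begin{proof}
The sets $Z_w(K)$ and $Z_{w'}(K)$ are the sets of $K$-points of irreducible closed subschemes of $\Rep(\alpha)$ which dominate $\Spec\Z$. So an inclusion in characteristic zero gives an inclusion in every characteristic.

Conversely, suppose that the inclusion holds over $K$. Choosing adapted bases, we see that $Z_w(K)$ is the union of the finitely many sets $\GL(\alpha)\cdot(U_w\cap\sigma U_{w'})$, where $\sigma$ runs through the tuples of permutation matrices. One of these sets is dense. By Lemma~\ref{l:dim}, the corresponding set over $\C$ has dimension at least $\dim Z_w(K)=\dim Z_w(\C)$. It is therefore dense in $Z_w(\C)$, and it lies in the closed set $Z_{w'}(\C)$.
\end{proof}

It follows that Reineke's composition monoid \cite{Re} is independent of the field. By the proof of Theorem~\ref{t:type}, the orbit closure of $M_\alpha(K)$ is $Z_w(K)$, so the set of dimension vectors of submodules of $M_\alpha(K)$ is also independent of the field, for every positive real root $\alpha$.

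\begin{thebibliography}{99}
\frenchspacing
\raggedright

\bibitem{CBsub}
W. Crawley-Boevey, Subrepresentations of general representations of quivers, Bull. London Math. Soc. 28 (1996), 363--366.

\bibitem{CB96}
W. Crawley-Boevey, Rigid integral representations of quivers, in `Representation theory of algebras' (Cocoyoc, 1994), 155--163, CMS Conf. Proc., 18, Amer. Math. Soc., 1996.

\bibitem{CB01}
W. Crawley-Boevey, Geometry of the moment map for representations of quivers, Compositio Math. 126 (2001), 257--293.

\bibitem{CB23}
W. Crawley-Boevey, Rigid integral representations of quivers over arbitrary commutative rings, arXiv preprint, 2023.

\bibitem{CBH}
W. Crawley-Boevey and M. P. Holland, Noncommutative deformations of Kleinian singularities, Duke Math. J. 92 (1998), 605--635.

\bibitem{F}
J. Fei, Arithmetic Kac theory for ramified species, arXiv:2611.07549.

\bibitem{K80}
V. G. Kac, Infinite root systems, representations of graphs and invariant theory, Invent. Math. 56 (1980), 57--92.

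\bibitem{K83}
V. G. Kac, Root systems, representations of quivers and invariant theory, in `Invariant theory' (Montecatini, 1982), 74--108, Lecture Notes in Math., 996, Springer, 1983.

\bibitem{KR}
H. Kraft and Ch. Riedtmann, Geometry of representations of quivers, in `Representations of algebras' (Durham, 1985), 109--145, London Math. Soc. Lecture Note Ser., 116, Cambridge Univ. Press, 1986.

\bibitem{L}
G. Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem{Re}
M. Reineke, The monoid of families of quiver representations, Proc. London Math. Soc. (3) 84 (2002), 663--685.

\bibitem{Rib}
K. A. Ribet, A modular construction of unramified $p$-extensions of $\mathbf{Q}(\mu_p)$, Invent. Math. 34 (1976), 151--162.

\bibitem{R80}
C. M. Ringel, Reflection functors for hereditary algebras, J. London Math. Soc. (2) 21 (1980), 465--479.

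\bibitem{R98}
C. M. Ringel, Exceptional modules are tree modules, Linear Algebra Appl. 275/276 (1998), 471--493.

\bibitem{S}
A. Schofield, The field of definition of a real representation of a quiver $Q$, Proc. Amer. Math. Soc. 116 (1992), 293--295.

\bibitem{T}
J. G. Thompson, Vertices and sources, J. Algebra 6 (1967), 1--6.

\bibitem{We}
T. Weist, Tree modules, Bull. London Math. Soc. 44 (2012), 882--898.

\bibitem{Wi}
M. Wiedemann, A remark on the constructibility of real root representations of quivers using universal extension functors, arXiv:0802.3016.

\end{thebibliography}
\end{document}
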